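\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Left-orderability of all surgeries]{Left-orderability of all Dehn surgeries on hyperbolic double twist knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every non-trivial Dehn surgery on a hyperbolic twist knot, and more
generally on a hyperbolic double twist knot, gives a manifold with left-orderable
fundamental group. The same holds for rational surgery on the Borromean rings when
one of the three slopes lies in $(-1,1)$.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{left-ordering\/} of a group is a strict total ordering preserved by all left
translations, and a non-trivial group which has one is called \textit{left-orderable}.
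According to a conjecture of Boyer, Gordon and Watson \cite{BGW}, the irreducible
rational homology $3$-spheres with left-orderable fundamental group are exactly those
which are not $L$-spaces. Call $r\in\mathbb{Q}$ a \textit{left-orderable slope\/} of a
knot in $S^3$ if the result of $r$-surgery has left-orderable fundamental group.
A hyperbolic two-bridge knot has no non-trivial $L$-space surgery (\cite{OS}), so all of
its rational slopes should be left-orderable.

For the figure-eight knot, the slopes in $[-4,4]$ were settled in \cite{BGW,CLW}.
Hakamata and Teragaito \cite{HT1} obtained the range $[0,4]$ for every hyperbolic twist
knot with left-handed clasp. Later work enlarged this range and extended it to the
\textit{double twist knots\/} $C(k,l)$, the two-bridge knots with continued fraction
$k+1/l$. (Up to mirror image, the twist knots are those with $l=2$.)
For positive integers $m$ and $n$, the following intervals of left-orderable slopes
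come from \cite{HT2,Tr1,Tr2,Ga,KTT}.
\[
\begin{array}{lll}
C(2m,2n) & (-4n,4m), & \\
C(2m,-2) & (-\infty,4] & (m\ge2),\\
C(2m,-2n) & (-\infty,\max\{4m,4n\}) & (m,n\ge2),\\
C(2m+1,2n) & (-\infty,2n-1), & \\
C(2m+1,-2n) & (-4n,\infty) & (n\ge2).
\end{array}
\]
See also \cite{CT} for exceptional slopes and \cite{Th} for the knot $6_2$.
All of these intervals are detected by representations into $SL_2(\R)$, and each of them
misses at least a half-line. By different methods, Fenley \cite{F} handled the integral
slopes of the figure-eight knot and Zung \cite{Zu} all of its rational slopes.
Zung's theorem also reaches some integral slopes of other twist knots through the
Whitehead link (see \cite{S1}). To our knowledge, the figure-eight knot was so far the
only hyperbolic double twist knot for which all slopes were known.

The aim of this paper is to remove the restriction on the slope.

\begin{theorem}\label{thm:main}
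Let $K$ be a hyperbolic double twist knot in $S^3$, for instance a hyperbolic twist knot.
Then $r$-surgery on $K$ has left-orderable fundamental group for every $r\in\mathbb{Q}$.
\end{theorem}

Our construction treats all slopes at once, unless $K$ is $C(3,-2n)$ with $n\ge1$ or its
mirror image. For $C(3,-2n)$ it gives the half-line $r\le-4n$, and we complete the proof
by quoting \cite{BGW,KTT,Tr2}.

The same construction applies to the Borromean rings.

\begin{theorem}\label{thm:borromean}
Let $r_1,r_2,r_3\in\mathbb{Q}$. If $|r_i|<1$ for some $i$, then
$(r_1,r_2,r_3)$-surgery on the Borromean rings has left-orderable fundamental group.
\end{theorem}

Santoro \cite{S2} showed that these manifolds carry taut foliations. When two of the
slopes are integers, they are fillings of once-punctured torus bundles, whose
left-orderability is studied in \cite{Zu,Zh}.

As in \cite{BGW,HT1}, we map the surgered group to a left-orderable group and apply a
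theorem of Boyer, Rolfsen and Wiest \cite{BRW}. Our target, however, is the whole group of
increasing homeomorphisms of $\R$. The relations of the surgered group become functional
equations for two homeomorphisms. We start from an explicit periodic pair and correct it
on half-lines which recede to infinity. Each correction is a topological version of a
Fenchel--Nielsen twist. The idea of changing an action on only one side of a fixed point
of the meridian was suggested by the behavior of holonomy under surgery on a closed orbit
of a flow, as in \cite{F,BI,Zu}, although no result on such flows is used.

\section{Knot group and representations}\label{sec:group}

We follow the conventions of \cite{Tr2,KTT}. The knots $C(l,k)$ and $C(-k,-l)$ are both
the mirror image of $C(k,l)$, and $kl$ is even for a knot. Hence, up to mirror image,
a non-trivial double twist knot is $C(k,-2n)$ with $k>0$ and $n\ne0$.
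Write
\[
k=2m+\varepsilon,\qquad \varepsilon\in\{0,1\}.
\]
The following description of the knot group is due to Hoste and Shanahan \cite{HS}.
We quote it in the form given in \cite{Tr2,KTT}.

\begin{lemma}\label{lem:group}
The group of $C(k,-2n)$ is $G=\langle a,b\mid aw^n=w^nb\rangle$, where $a$ and $b$ are
meridians and
\[
w=(ab^{-1})^m(ab)^{\varepsilon}(a^{-1}b)^m.
\]
The preferred longitude belonging to $a$ is
$\mathcal{L}=(w^nw_*^na^{-4n\varepsilon})^{-1}$, where
$w_*=(ba^{-1})^m(ba)^{\varepsilon}(b^{-1}a)^m$.
\end{lemma}

Thus the fundamental group of $p/q$-surgery is obtained from $G$ by adding the relation
$a^p\mathcal{L}^q=1$.

Let $H$ be the group of increasing homeomorphisms of $\R$, with $fg=f\circ g$.
We put $[f,g]=fgf^{-1}g^{-1}$, and write $f>g$ if $f(\xi)>g(\xi)$ for all $\xi\in\R$.
A \textit{flow\/} of $f\in H$ is a homomorphism $\R\to H$, $s\mapsto f^s$, with $f^1=f$.

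Suppose that $\varepsilon\in\{0,1\}$ and that $c,t\in H$ satisfy
\begin{equation}\label{eq:data}
ct=tc,\qquad c>\id,\qquad t>\id.
\end{equation}
Define bijections $S_1,S_2:H\to H$ by
\begin{equation}\label{eq:S}
\begin{array}{lll}
S_1(f)=tft^{-1}, & S_2(f)=tft^{-1} & \text{if }\varepsilon=0,\\[2pt]
S_1(f)=tcf^{-1}t^{-1},\quad & S_2(f)=tf^{-1}c^{-1}t^{-1}\quad & \text{if }\varepsilon=1.
\end{array}
\end{equation}
For $\varepsilon=1$, the inverse bijections are
\begin{equation}\label{eq:Sinv}
S_1^{-1}(f)=t^{-1}f^{-1}tc,\qquad S_2^{-1}(f)=c^{-1}t^{-1}f^{-1}t.
\end{equation}
Given real numbers $A$ and $B$, consider the system
\begin{equation}\label{eq:system}
[x,y]=c,\qquad S_1(x)=xy^A,\qquad S_2^{-1}(y)=yx^B.
\end{equation}
A \textit{solution\/} consists of $x,y\in H$ together with flows $x^s$ and $y^s$ for which
these equations hold. Solutions will be constructed in Sections
\ref{sec:flows}--\ref{sec:univ}.

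\begin{proposition}\label{prop:rep}
Let $k=2m+\varepsilon\ge3$, $n\ne0$ and $r=p/q$. Suppose that \eqref{eq:system} has a
solution with
\[
t=c^m,\qquad A=1/n,\qquad B=r+4n\varepsilon.
\]
Then the fundamental group of $r$-surgery on $C(k,-2n)$ has a non-trivial homomorphism
to $H$.
\end{proposition}

\begin{proof}
Define $\rho$ on the free group by $\rho(a)=x$ and $\rho(b)=yxy^{-1}=c^{-1}x$. Then
$\rho(ab^{-1})=c$ and $\rho(a^{-1}b)=x^{-1}c^{-1}x$. We claim that
\begin{equation}\label{eq:words}
\rho(w^n)=y^{-1},\qquad \rho(w_*^n)=S_2^{-1}(y).
\end{equation}

If $\varepsilon=0$, then
\[
\rho(w)=tx^{-1}t^{-1}x=(S_1(x))^{-1}x=y^{-A},\qquad
\rho(w_*)=t^{-1}x^{-1}tx=t^{-1}\rho(w)^{-1}t,
\]
and \eqref{eq:words} follows from $nA=1$.

If $\varepsilon=1$, put $g=c^{-1}t^{-1}x$. Then
\[
\rho(w)=txg=(S_1(x))^{-1}x=y^{-A},\qquad \rho(w_*)=gtx=g\rho(w)g^{-1}.
\]
Hence $\rho(w^n)=y^{-1}$. Since $xy^{-1}x^{-1}=y^{-1}c^{-1}$, we also have
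\[
\rho(w_*^n)=gy^{-1}g^{-1}=c^{-1}t^{-1}y^{-1}c^{-1}tc=S_2^{-1}(y).
\]

By \eqref{eq:words}, $\rho(aw^n)=xy^{-1}=\rho(w^nb)$, so $\rho$ is defined on $G$.
Also $\rho(w^nw_*^n)=x^B$, so $\rho(\mathcal{L})=x^{4n\varepsilon-B}=x^{-r}$.
Therefore $\rho(a^p\mathcal{L}^q)=x^{p-qr}=\id$. The image of $\rho$ contains
$c\ne\id$.
\end{proof}

\section{Flows}\label{sec:flows}

Let $H_0$ be the set of those $f\in H$ whose fixed point set is unbounded above and below.
A \textit{component\/} of $f\in H_0$ is a connected component of
$\{\xi\mid f(\xi)\ne\xi\}$. It is a bounded open interval.
We first choose flows which depend only on what lies to the left.

\begin{lemma}\label{lem:flow}
One can assign a flow $f^s$ to every $f\in H_0$ so that the following hold.
\begin{itemize}
\item[(1)] Each $f^s$ fixes all fixed points of $f$. For $s>0$, it moves every other point
in the same direction as $f$ does.
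\item[(2)] Suppose that $f,g\in H_0$ coincide on $(-\infty,z]$. If $\xi\le z$ and
$f^s(\xi)\le z$, then $g^s(\xi)=f^s(\xi)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider pairs $(I,f)$, where $I=(\alpha,\beta)$ is a bounded interval and $f$ is an
increasing homeomorphism of $I$ without fixed points. Call two pairs equivalent if the
intervals have the same left end $\alpha$ and the maps coincide near $\alpha$.
In each class, choose a representative $(I_0,f_0)$ and a homeomorphism
$\varphi_0:I_0\to\R$ with $\varphi_0(f_0(\xi))=\varphi_0(\xi)+1$.

Let $(I,f)$ be in this class, and take $e=\pm1$ so that $f^e$ moves points to the left.
Then $f^e=f_0^e$ near $\alpha$. Hence
\begin{equation}\label{eq:abel}
\varphi(\xi)=\varphi_0(f^{eN}(\xi))-eN
\end{equation}
is defined and independent of $N$ for all large integers $N$. The function
$\varphi:I\to\R$ is continuous and strictly monotone, and
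$\varphi(f(\xi))=\varphi(\xi)+1$. So it is a homeomorphism.

For $f\in H_0$, put $f^s(\xi)=\varphi^{-1}(\varphi(\xi)+s)$ on each component, and
$f^s(\xi)=\xi$ elsewhere. This is a flow satisfying (1).

In (2), we may assume that $\xi$ lies in a component $(\alpha,\beta)$ of $f$.
Let $\eta=\max\{\xi,f^s(\xi)\}\le z$. Then $g$ has a component with left end $\alpha$
which contains $(\alpha,\eta]$, and the two resulting pairs are equivalent.
The maps $f^e$ and $g^e$ coincide on $(\alpha,\eta]$ and send this interval into itself.
Thus the functions \eqref{eq:abel} for $f$ and $g$ coincide there, in particular at $\xi$
and $f^s(\xi)$. This gives $g^s(\xi)=f^s(\xi)$.
\end{proof}

The next lemma says that a fixed point of $g$ survives when $g$ is multiplied by an
arbitrary real power of $f$. This is the reason why no bound on the slope appears.

\begin{lemma}\label{lem:fixed}
Let $f\in H_0$ have a flow satisfying Lemma \ref{lem:flow}(1), and let $g\in H$ satisfy
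$fg>gf$. Let $u$ be a fixed point of $g$. Then $u$ lies in a component $I$ of $f$, and
for any $s\in\R$ the map $gf^s$ has a least fixed point $\tilde u$ in $I$.
Moreover, if $s\le0$, then $\tilde u\le u$ and $f^s(\tilde u)\le u$.
\end{lemma}

\begin{proof}
Since $fg>gf$, the maps $f$ and $g$ have no common fixed point. So $u$ lies in a
component $I=(\alpha,\beta)$ of $f$, whose ends are
$\omega_\pm=\lim_{N\to\infty}f^{\pm N}(u)$.

If $g(\xi)\le\xi$, then $g(f(\xi))<f(g(\xi))\le f(\xi)$.
If $g(\xi)\ge\xi$, then $fgf^{-1}(\xi)>g(\xi)\ge\xi$, so $g(f^{-1}(\xi))>f^{-1}(\xi)$.
Start from $\xi=u$, iterate, and pass to the limit. As $g$ does not fix $\omega_\pm$,
we obtain
\[
g(\omega_+)<\omega_+,\qquad g(\omega_-)>\omega_-.
\]
The map $gf^s$ coincides with $g$ at $\omega_\pm$. By the Intermediate Value Theorem, its
fixed points in $I$ form a non-empty compact set.

Let $s\le0$. If $f(u)>u$, then $\alpha=\omega_-$, so $gf^s(\alpha)>\alpha$, while
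$gf^s(u)\le g(u)=u$. Hence $f^s(\tilde u)\le\tilde u\le u$.
If $f(u)<u$, then $\alpha=\omega_+$, so $gf^s(\alpha)<\alpha$. The point
$\eta=f^{-s}(u)\in I$ satisfies $gf^s(\eta)=u\ge\eta$. Hence
$\tilde u\le\eta\le u$ and $f^s(\tilde u)\le f^s(\eta)=u$.
\end{proof}

\section{Marked pairs}\label{sec:marked}

Throughout this section, we fix $\varepsilon$, elements $c,t$ satisfying
\eqref{eq:data}, real numbers $A,B$, and an even integer $d\ge2$.
Flows are those of Lemma \ref{lem:flow}.

A \textit{marked pair\/} $P=(x,y;z)$ consists of $x,y\in H$ with $[x,y]=c$ and a strictly
increasing sequence $z=(z_i)_{i\in\mathbb{Z}}$, unbounded above and below, such that
\[
x(z_i)=z_i\ \text{ for odd }i,\qquad y(z_i)=z_i\ \text{ for even }i.
\]
We call $z_i$ the $i$-th \textit{mark}. Note that $x,y\in H_0$. Since $xy=cyx$ and
$c>\id$,
\begin{equation}\label{eq:ineq}
xy>yx,\qquad y^{-1}x>xy^{-1}.
\end{equation}
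For another marked pair $P'=(x',y';z')$, we write $P\equiv_iP'$ if $z_j=z'_j$ for all
$j\le i$, and $x=x'$, $y=y'$ on $(-\infty,z_i]$. This is an equivalence relation, and it
implies $P\equiv_jP'$ for $j\le i$.

We introduce three operations on marked pairs. The first is the \textit{shift\/} $S$.
For $P=(x,y;z)$, put $D=t$ if $\varepsilon=0$, and $D=txy=tcyx$ if $\varepsilon=1$.
In the latter case,
\begin{equation}\label{eq:conj}
S_1(x)=Dx^{-1}D^{-1},\qquad S_2(y)=Dy^{-1}D^{-1},
\end{equation}
and
\begin{equation}\label{eq:Dz}
D(z_i)=tx(z_i)\ \text{ for even }i,\qquad D(z_i)=tcy(z_i)\ \text{ for odd }i.
\end{equation}
In both cases, $[S_1(x),S_2(y)]=tct^{-1}=c$. We let $SP$ be the pair $(S_1(x),S_2(y))$
whose $(i+d)$-th mark is $D(z_i)$. Since $d$ is even, it is a marked pair.

\begin{lemma}\label{lem:shift}
If $P\equiv_iP'$, then $SP\equiv_{i+d}SP'$.
\end{lemma}

\begin{proof}
This is clear for $\varepsilon=0$. Let $\varepsilon=1$ and $J=(-\infty,z_i]$, and let $D'$
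be the map associated with $P'$.

Suppose that $i$ is even. Then $y(J)=J$, so $D=txy$ and $D'=tx'y'$ coincide on $J$.
Hence the marks of $SP$ and $SP'$ coincide up to index $i+d$, and $S_2(y)=S_2(y')$ on
$D(J)$ by \eqref{eq:conj}. Since $D(J)=tx(J)$, we have $S_1(x)=S_1(x')$ on $D(J)$ by
\eqref{eq:S}.

Suppose that $i$ is odd. Then $x(J)=J$, so $D=tcyx$ and $D'$ coincide on $J$.
Now $S_1(x)=S_1(x')$ on $D(J)$ by \eqref{eq:conj}, and $S_2(y)=S_2(y')$ on
$D(J)=tcy(J)$ by \eqref{eq:S}.
\end{proof}

The other two operations are the \textit{twists\/} $U$ and $V$. For a fixed point $v$ of
$f\in H_0$, let $f^s_v\in H$ be equal to $f^s$ on $[v,\infty)$ and to the identity on
$(-\infty,v]$. It commutes with $f$. Put
\[
\tilde y=y\,x^{B}_{z_{-1}},\qquad \tilde x=x\,y^{-A}_{z_0}.
\]
Then $[x,\tilde y]=[\tilde x,y]=c$.

Let $UP$ be the pair $(x,\tilde y)$, marked as follows. For each even $i\ge0$, replace
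$z_i$ by the least fixed point of $\tilde y$ in the component of $x$ containing $z_i$.
Keep all other marks. Similarly, let $VP$ be the pair $(\tilde x,y)$, where for each odd
$i\ge1$ we replace $z_i$ by the least fixed point of $\tilde x$ in the component of $y$
containing $z_i$.

The components in question lie in $(z_{i-1},z_{i+1})$, where $\tilde y=yx^B$ or
$\tilde x=xy^{-A}$, respectively. So the new marks exist by \eqref{eq:ineq} and
Lemma \ref{lem:fixed}, applied to
\begin{equation}\label{eq:roles}
(f,g,s)=(x,y,B)\quad\text{and}\quad(f,g,s)=(y^{-1},x,A).
\end{equation}
In the second case we use the flow $s\mapsto y^{-s}$ of $y^{-1}$.
Thus $UP$ and $VP$ are marked pairs. By construction,
\begin{equation}\label{eq:left}
UP\equiv_{-1}P,\qquad VP\equiv_0P.
\end{equation}

\begin{lemma}\label{lem:twist}
Suppose that $P\equiv_iP'$.
\begin{itemize}
\item[(1)] Let $i\ge-1$. If $i$ is odd or $B\le0$, then $UP\equiv_iUP'$.
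\item[(2)] Let $i\ge0$. If $i$ is even or $A\le0$, then $VP\equiv_iVP'$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Note that $z_{-1}=z'_{-1}$. Let $i$ be odd. Then $J=(-\infty,z_i]$ is invariant under
$x^B$, and $x^B=(x')^B$ on $J$ by Lemma \ref{lem:flow}(2). Hence $\tilde y=\tilde y'$ on
$J$. The marks of $UP$ up to index $i$ are determined by those of $P$ and by the
restrictions of $x$ and $\tilde y$ to $J$. Thus $UP\equiv_iUP'$.

Let $i$ be even and $B\le0$. The previous case gives $UP\equiv_{i-1}UP'$.
The components of $x$ and $x'$ containing $z_i$ have the same left end $\alpha$.
Let $\tilde u$ be the $i$-th mark of $UP$. By Lemma \ref{lem:fixed},
$\tilde u\le z_i$ and $x^B(\tilde u)\le z_i$. For $\xi\le\tilde u$, it follows from
Lemma \ref{lem:flow}(2) that $(x')^B(\xi)=x^B(\xi)\le z_i$.
Hence $\tilde y=\tilde y'$, as well as $x=x'$, on $(-\infty,\tilde u]$.
In particular, $\tilde u\in(\alpha,z_i]$ is the least fixed point of $\tilde y'$ greater
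than $\alpha$, so it is also the $i$-th mark of $UP'$.

(2) The same argument applies with the second triple of \eqref{eq:roles} in place of the
first, $z_0$ in place of $z_{-1}$, and the parities exchanged.
Lemma \ref{lem:flow}(2) is now applied to $y$ and $y'$ with exponent $-A$.
\end{proof}

\section{Limits}\label{sec:limits}

We keep the notation of Section \ref{sec:marked}, and make two assumptions.
\begin{itemize}
\item[(H1)] There is a marked pair $\bar P=(\bar x,\bar y;\bar z)$ with
$S\bar P=\bar P$.
\item[(H2)] $d\ge4$, or $A\le0$, or $B\le0$.
\end{itemize}
We first solve \eqref{eq:system} on the right.

\begin{lemma}\label{lem:right}
There are $x_+,y_+\in H_0$ with $[x_+,y_+]=c$, and flows satisfying
Lemma \ref{lem:flow}(1), such that
\begin{align*}
x_+&=\bar x\ \text{ on }(-\infty,\bar z_0], &
S_1(x_+)&=x_+y_+^A\ \text{ on }[\bar z_0,\infty),\\
y_+&=\bar y\ \text{ on }(-\infty,\bar z_{d-1}], &
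S_2^{-1}(y_+)&=y_+x_+^B\ \text{ on }[\bar z_{-1},\infty).
\end{align*}
\end{lemma}

\begin{proof}
Let $\Phi=V\circ S\circ U$ and $P_N=\Phi^N\bar P$ for $N\ge0$. We show that $P_N$
converges to a fixed point of $\Phi$.

If $P\equiv_0\bar P$, then $UP\equiv_{-1}\bar P$ by \eqref{eq:left}. So
Lemma \ref{lem:shift}, (H1) and \eqref{eq:left} give
\begin{equation}\label{eq:start}
SUP\equiv_{d-1}\bar P,\qquad \Phi P\equiv_0\bar P.
\end{equation}
Hence $P_N\equiv_0\bar P$ for all $N$.

Put $i_0=0$ if $d\ge4$ or $B\le0$. Otherwise $A\le0$, and we put $i_0=-1$.
We claim that
\begin{equation}\label{eq:contract}
P\equiv_iP'\ \Longrightarrow\ \Phi P\equiv_{i+2}\Phi P'
\qquad\text{for } i=i_0,\,i_0+2,\,i_0+4,\dots.
\end{equation}
If $i$ is odd or $B\le0$, then $UP\equiv_iUP'$ by Lemma \ref{lem:twist}(1).
In the remaining case $d\ge4$, and the same lemma gives $UP\equiv_{i-1}UP'$.
In all cases $SUP\equiv_{i+2}SUP'$ by Lemma \ref{lem:shift}. Since $i+2$ is even or
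$A\le0$, Lemma \ref{lem:twist}(2) proves \eqref{eq:contract}.

By induction, $P_N\equiv_{i_0+2N}P_{N+1}$. So, for each $i$, the $i$-th mark of $P_N$ has
a constant value $z_i$ for all large $N$. The sequence $(z_i)$ is strictly increasing, and
$z_i=\bar z_i$ for $i\le0$.

We check that it is unbounded above. Let $i$ be odd and $N$ large. Let $x$ be the first
map of $UP_N$ and $u$ its $(i+1)$-th mark. Then $x(z_i)=z_i<u$.
Since $V$ keeps the marks of even index, $z_{i+d+1}$ equals $t(u)$ if $\varepsilon=0$,
and $tx(u)$ if $\varepsilon=1$, by \eqref{eq:Dz}. In either case,
\[
z_{i+d+1}>t(z_i).
\]
A finite limit $\zeta$ of $(z_i)$ would satisfy $\zeta\ge t(\zeta)$, contradicting
$t>\id$.

Consequently the two maps of $P_N$ are eventually independent of $N$ on each half-line
$(-\infty,\xi]$. Their limits $x_+$ and $y_+$ are continuous and strictly increasing, and
fix the $z_i$ of odd and even index, respectively. Thus they belong to $H_0$.
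The relation $xy=cyx$ passes to the limit at each point.
Hence $P_+=(x_+,y_+;z)$ is a marked pair, and $P_+\equiv_{i_0+2N}P_N$ for all $N$.
By \eqref{eq:contract}, $\Phi P_+\equiv_{i_0+2N+2}P_{N+1}$ for all $N$, so
$\Phi P_+=P_+$.

Since $P_+\equiv_0\bar P$, we have $x_+=\bar x$ on $(-\infty,\bar z_0]$.
By \eqref{eq:start}, $SUP_+\equiv_{d-1}\bar P$. As $V$ does not change the second map,
$y_+=\bar y$ on $(-\infty,\bar z_{d-1}]$. Finally, $\Phi P_+=P_+$ says that
\[
y_+=S_2\bigl(y_+(x_+)^B_{\bar z_{-1}}\bigr),\qquad
x_+=S_1(x_+)\,(y_+)^{-A}_{\bar z_0},
\]
and these give the other two assertions.
\end{proof}

\begin{lemma}\label{lem:leftsol}
There are $x_-,y_-\in H_0$ with $[x_-,y_-]=c$, and flows satisfying
Lemma \ref{lem:flow}(1), such that
\begin{align*}
x_-&=\bar x\ \text{ on }[\bar z_{-d},\infty), &
S_1(x_-)&=x_-y_-^A\ \text{ on }(-\infty,\bar z_0],\\
y_-&=\bar y\ \text{ on }[\bar z_{-1},\infty), &
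S_2^{-1}(y_-)&=y_-x_-^B\ \text{ on }(-\infty,\bar z_{-1}].
\end{align*}
\end{lemma}

\begin{proof}
Let $R$ be the automorphism of $H$ given by $R(f)(\xi)=-f(-\xi)$.
Then $c'=R(c^{-1})$ and $t'=R(t^{-1})$ satisfy \eqref{eq:data}. Use them, with the same
$\varepsilon$ and $d$, to define $S'_1$, $S'_2$ and $S'$.
By \eqref{eq:S} and \eqref{eq:Sinv},
\begin{equation}\label{eq:reflect}
S'_1\circ R=R\circ S_2^{-1},\qquad S'_2\circ R=R\circ S_1^{-1}.
\end{equation}
The pair $(R(\bar y),R(\bar x))$ with marks $z'_i=-\bar z_{-1-i}$ is a marked pair
$\bar P'$ for $c'$.

We verify $S'\bar P'=\bar P'$. For the two maps, this follows from \eqref{eq:reflect}.
For the marks, it suffices to show $D'=R(D^{-1})$, where $D$ and $D'$ are associated with
$\bar P$ and $\bar P'$, because $D(\bar z_i)=\bar z_{i+d}$.
This is clear if $\varepsilon=0$. If $\varepsilon=1$, then (H1) and \eqref{eq:conj} give
$\bar x\bar y=D\bar x^{-1}\bar y^{-1}D^{-1}=tcD^{-1}$. Hence
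$D^{-1}=t^{-1}\bar y\bar x$ and $R(D^{-1})=t'R(\bar y)R(\bar x)=D'$.

Condition (H2) is symmetric in $A$ and $B$. Apply Lemma \ref{lem:right} to $\bar P'$,
with $A$ and $B$ exchanged, to obtain $x'_+$ and $y'_+$.
Put $x_-^s=R((y'_+)^s)$ and $y_-^s=R((x'_+)^s)$. By \eqref{eq:reflect}, the conclusions
of Lemma \ref{lem:right} turn into the stated ones.
\end{proof}

\begin{proposition}\label{prop:solution}
Under \textup{(H1)} and \textup{(H2)}, the system \eqref{eq:system} has a solution.
\end{proposition}

\begin{proof}
Define $x,y\in H$ by
\[
x=\begin{cases}x_-&\text{on }(-\infty,\bar z_0],\\
x_+&\text{on }[\bar z_{-d},\infty),\end{cases}
\qquad
y=\begin{cases}y_-&\text{on }(-\infty,\bar z_{d-1}],\\
y_+&\text{on }[\bar z_{-1},\infty).\end{cases}
\]
On the overlaps, both formulas give $\bar x$ and $\bar y$, respectively.
The flows $x_\pm^s$ fix $\bar z_{-1}$. So we obtain a flow of $x$ by using $x_-^s$ to the
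left of $\bar z_{-1}$ and $x_+^s$ to the right. In the same way, we obtain a flow of $y$
by joining $y_-^s$ and $y_+^s$ at $\bar z_0$.

If $\xi\ge\bar z_{-1}$, then $x(\xi)=x_+(\xi)\ge\bar z_{-1}$ and
$y(\xi)=y_+(\xi)\ge\bar y(\bar z_{-1})>\bar z_{-2}\ge\bar z_{-d}$. Hence
\[
xy(\xi)=x_+y_+(\xi)=cy_+x_+(\xi)=cyx(\xi).
\]
If $\xi\le\bar z_0$, then $y(\xi)=y_-(\xi)\le\bar z_0$ and
$x(\xi)=x_-(\xi)\le\bar x(\bar z_0)<\bar z_1\le\bar z_{d-1}$, so the same calculation
works with $x_-$ and $y_-$. Thus $[x,y]=c$.

For $j=1,2$, the graph of $S_j(f)$ is the image of the graph of $f$ under a bijection
$\Sigma_j$ of the plane. If $\varepsilon=0$, then
$\Sigma_j(\xi,\eta)=(t(\xi),t(\eta))$. If $\varepsilon=1$, then
\[
\Sigma_1(\xi,\eta)=(t(\eta),tc(\xi)),\qquad \Sigma_2(\xi,\eta)=(tc(\eta),t(\xi)).
\]
These maps preserve the left-to-right order of the points of a graph.

The graph of $x$ is that of $x_-$ to the left of the point
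$(\bar z_{-d},\bar x(\bar z_{-d}))$, and that of $x_+$ to the right.
By (H1) and \eqref{eq:Dz}, $\Sigma_1$ sends this point to a point with first coordinate
$\bar z_0$. Therefore
\begin{align*}
S_1(x)&=S_1(x_-)=x_-y_-^A=xy^A\quad\text{on }(-\infty,\bar z_0],\\
S_1(x)&=S_1(x_+)=x_+y_+^A=xy^A\quad\text{on }[\bar z_0,\infty).
\end{align*}
Similarly, the graph of $y$ changes from that of $y_-$ to that of $y_+$ at the point
$(\bar z_{d-1},\bar y(\bar z_{d-1}))=\Sigma_2(\bar z_{-1},\bar y(\bar z_{-1}))$.
Therefore
\begin{align*}
S_2^{-1}(y)&=S_2^{-1}(y_-)=y_-x_-^B=yx^B\quad\text{on }(-\infty,\bar z_{-1}],\\
S_2^{-1}(y)&=S_2^{-1}(y_+)=y_+x_+^B=yx^B\quad\text{on }[\bar z_{-1},\infty).\qedhere
\end{align*}
\end{proof}

\section{Universal covering group}\label{sec:univ}

It remains to find marked pairs satisfying (H1).
Cover the projective line by $\R$, sending $\xi$ to the line spanned by
$(\cos\frac{\pi\xi}{4},\sin\frac{\pi\xi}{4})$. The lifts of the elements of $PSL_2(\R)$
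form a subgroup of $H$, which is the universal covering group $\widetilde{SL_2(\R)}$.
It contains all translations. In particular, $\tau(\xi)=\xi+1$ is a lift of the rotation
matrix of angle $\pi/4$, and $\tau^4$ is central in $\widetilde{SL_2(\R)}$.

For $0<\theta<1$, choose $\ell>0$ with $\cosh\ell=\sqrt2\cos\frac{\pi\theta}{4}$.
Let $\bar x$ be the lift of
\[
\begin{pmatrix}\cosh\ell&\sinh\ell\\ \sinh\ell&\cosh\ell\end{pmatrix}
\]
which has fixed points. These fixed points are the odd integers. Then
$\bar y=\tau^{-1}\bar x\tau$ fixes the even integers. Conjugation by the rotation of angle
$\pi/2$ inverts the matrix above, so
\begin{equation}\label{eq:invert}
\tau^{2}\bar x\tau^{-2}=\bar x^{-1},\qquad \tau^{2}\bar y\tau^{-2}=\bar y^{-1}.
\end{equation}
Put $c=[\bar x,\bar y]$, $E=\bar x\tau^{-1}$ and $\bar z_i=i$.

\begin{lemma}\label{lem:E}
We have $\bar x\bar y=E^2\tau^2$ and $c=E^4\tau^4$. In $\widetilde{SL_2(\R)}$, the element
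$E$ is conjugate to the translation by $-\theta$, and $c$ is conjugate to the translation
by $4-4\theta$. In particular, $c>\id$.
\end{lemma}

\begin{proof}
The first identity is immediate. By \eqref{eq:invert},
$c=\bar x\bar y\,\tau^{-2}\bar x\bar y\,\tau^2=E^4\tau^4$.

The element $E$ lifts a matrix of trace $\sqrt2\cosh\ell=2\cos\frac{\pi\theta}{4}$.
Hence it is conjugate to the translation by some $\theta_0\in\pm\theta+4\mathbb{Z}$.
Now $E^2(0)=E(-1)=\bar x(-2)$ lies in $(-3,-1)$, so $\tau^{-4}(0)<E^2(0)<0$.
Since $\tau^4$ is central, this implies $-4<2\theta_0<0$. Thus $\theta_0=-\theta$, and the
assertions on $c$ follow.
\end{proof}

Hence $\bar P=(\bar x,\bar y;\bar z)$ is a marked pair for $c$.

\begin{proposition}\label{prop:base}
Conditions \eqref{eq:data} and \textup{(H1)} hold in each of the following cases.
\begin{itemize}
\item[(1)] $k=2m+\varepsilon\ge3$, $\theta=2/k$, $t=c^m$ and $d=2k-4$.
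\item[(2)] $\varepsilon=0$, $\theta=1-p/q$ with integers $0<p<q$, $t=\tau^4$ and $d=4$.
In this case, $c^q=t^p$.
\end{itemize}
\end{proposition}

\begin{proof}
Condition \eqref{eq:data} is clear from Lemma \ref{lem:E}.

(1) The element $E^{2k}$ is conjugate to the central element $\tau^{-4}$, so
$E^{2k}=\tau^{-4}$. Hence
\[
D=c^m(\bar x\bar y)^{\varepsilon}=E^{4m}\tau^{4m}(E^2\tau^2)^{\varepsilon}
=E^{2k}\tau^{2k}=\tau^{d},
\]
and $D(\bar z_i)=\bar z_{i+d}$. If $\varepsilon=0$, then $d\equiv0\pmod4$, so $t=D$
commutes with $\bar x$ and $\bar y$. If $\varepsilon=1$, then $d\equiv2\pmod4$, so
$D\bar x^{-1}D^{-1}=\bar x$ and $D\bar y^{-1}D^{-1}=\bar y$ by \eqref{eq:invert}.
In either case, $S\bar P=\bar P$.

(2) Here $D=\tau^4$ is central, so $S\bar P=\bar P$. By Lemma \ref{lem:E}, $c^q$ is
conjugate, and hence equal, to $\tau^{4p}=t^p$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:borromean}}

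By \cite[Theorem 1.1]{BRW}, the fundamental group of a compact, connected, orientable,
irreducible $3$-manifold is left-orderable as soon as it has a non-trivial homomorphism to
a left-orderable group. The group $H$ is left-orderable (see \cite{Gh}).

\begin{proof}[Proof of Theorem \ref{thm:main}]
The statement is invariant under taking mirror images, so let $K=C(k,-2n)$ with $k>0$ and
$n\ne0$. Since $C(1,-2n)$ is a torus knot or trivial, $k\ge2$.
Suppose $k=2$. If $|n|\ge2$, then $K$ is $C(2|n|,\pm2)$ up to mirror image.
If $|n|=1$, then $K$, not being the trefoil, is the figure-eight knot $C(2,2)=C(3,-2)$.
Thus we may assume $k\ge3$.

Let $r\in\mathbb{Q}$. Take $c$, $t$ and $d=2k-4$ as in Proposition \ref{prop:base}(1), and
put $A=1/n$ and $B=r+4n\varepsilon$. Then (H1) holds, and (H2) holds in each of the
following cases:
\begin{itemize}
\item $k\ge4$;
\item $k=3$ and $n<0$;
\item $k=3$, $n>0$ and $r\le-4n$.
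\end{itemize}
In these cases, Propositions \ref{prop:solution} and \ref{prop:rep} give a non-trivial
homomorphism from the fundamental group of $r$-surgery to $H$. Every surgery on a
hyperbolic two-bridge knot is irreducible (\cite{HTh}). Hence $r$ is a left-orderable
slope.

There remain the slopes $r>-4n$ of $C(3,-2n)$ with $n\ge1$.
If $n\ge2$, the slopes in $(-4n,4)$ are left-orderable by \cite[Theorem 1]{KTT}, and those
in $(3-2n,\infty)$ by \cite[Theorem 1]{Tr2}. Both papers measure slopes with the meridian
and longitude of Lemma \ref{lem:group}, and the two intervals cover $(-4n,\infty)$.
If $n=1$, then $K$ is the figure-eight knot. The slopes in $(-4,4)$ are left-orderable by
\cite{BGW}. Since $K$ is amphicheiral, the case $r\ge4$ follows from the case $r\le-4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:borromean}]
Let $M$ be the surgered manifold. By symmetry, we may assume $|r_3|<1$.
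By \cite[Theorem 3.1]{S2}, a rational surgery on the Borromean rings carries a
co-orientable taut foliation unless $(r_1,r_2,r_3)$ lies in
$[1,\infty)^3\cup(-\infty,-1]^3$. So $M$ is irreducible or $S^2\times S^1$ (see \cite{Ca}).
In the latter case $\pi_1(M)=\mathbb{Z}$ is left-orderable, so assume that $M$ is
irreducible. If $r_3=0$, then $\pi_1(M)$ surjects onto $\mathbb{Z}$ and we are done.
Suppose $r_3\ne0$.

The Wirtinger presentation of the standard diagram shows that the link group is generated
by meridians $\mu_1,\mu_2,\mu_3$ with relations $[\mu_i,\lambda_i]=1$, where
$\lambda_i=[\mu_{i+1},\mu_{i+2}^{-1}]$ (indices modulo $3$) is a preferred longitude.
The group $\pi_1(M)$ is obtained by adding relations $\mu_i^{p_i}\lambda_i^{q_i}=1$, where
$q_i>0$ and $p_i/q_i=\pm r_i$. The Borromean rings admit a reflection preserving each
component, and it changes the signs of all slopes. So we may assume $0<-p_3<q_3$.

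Take $c$ and $t$ from Proposition \ref{prop:base}(2) with $c^{q_3}=t^{-p_3}$.
By Proposition \ref{prop:solution}, there is a solution $(x,y)$ of \eqref{eq:system} with
$A=-p_2/q_2$ and $B=-p_1/q_1$. Send $\mu_1,\mu_2,\mu_3$ to $x,y^{-1},t$. Then
\[
\lambda_1\mapsto y^{-1}t^{-1}yt=x^B,\qquad
\lambda_2\mapsto tx^{-1}t^{-1}x=y^{-A},\qquad
\lambda_3\mapsto[x,y]=c.
\]
Thus the images of $\mu_i$ and $\lambda_i$ commute, and the three surgery relators are
sent to $x^{p_1+q_1B}$, $y^{-p_2-q_2A}$ and $t^{p_3}c^{q_3}$, which are all trivial.
This gives a non-trivial homomorphism $\pi_1(M)\to H$, so $\pi_1(M)$ is left-orderable.
\end{proof}

\end{document}
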